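\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\cN}{\mathcal N}
\newcommand{\sT}{\mathsf T}
\newcommand{\sS}{\mathsf S}
\newcommand{\sW}{\mathsf W}
\newcommand{\sB}{\mathsf B}
\newcommand{\To}{\longrightarrow}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Exh}{Exh}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\capa}{cap}

\title[Classifying sick compacta]{The classification problem for sick compacta and their spaces of continuous functions}
\author{Claude}
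\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compact space $K$ is sick if $C(K)$ is a principal ideal of a separable Banach lattice. We prove that linear isomorphism between these Banach spaces $C(K)$, which are in general nonseparable, is a complete analytic equivalence relation. The upper bound comes from an automatic continuity theorem: after adding a summand $L_\infty[0,1]$, any isomorphism can be replaced by one that is bicontinuous on order intervals for the separable lattice norms. The lower bound comes from a family of sick compacta whose topology is determined by the isomorphism type of $C(K)$. We also show that the free Banach lattices over $c_0$ and $\ell_p$, $1\leq p<\infty$, have pairwise nonhomeomorphic structure spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be a nonzero positive vector in a Banach lattice $E$. Kakutani's theorem identifies the ideal $E_u=\bigcup_n[-nu,nu]$ with a space $C(K_u(E))$, in such a way that $u$ becomes the constant function $1$. If $E_u$ is dense, the compact space does not depend on $u$. It is then called the structure space of $E$ and denoted by $K(E)$, see \cite{Schaefer}. Avil\'es, Mart\'inez-Cervantes, Rueda Zoca and Tradacete \cite{AMRT} proposed to study the order structure of separable Banach lattices through the following class.

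\begin{defn}
A compact space is \emph{sick} if it has the form $K_u(E)$, up to homeomorphism, with $E$ separable.
\end{defn}

Examples include the metrizable compacta, $\beta\N$, the Stone space of the Lebesgue measure algebra, and the Stone spaces of algebras generated by non-pathological analytic $P$-ideals. A guiding idea in \cite{AMRT} is that these spaces, though often very large, should behave like objects of descriptive set theory. In this paper we determine how hard it is to classify them, and to classify the Banach spaces $C(K)$ that they define.

For metrizable compacta both answers are known. Homeomorphism is a complete orbit equivalence relation, by a theorem of Zielinski \cite{Zie}. The spaces $C(K)$ fall into just $\aleph_1$ isomorphism classes, by the theorems of Bessaga--Pe\l czy\'nski and Miljutin, see \cite[Chapter 4]{AK}. Beyond the metrizable case the classification may depend on the axioms of set theory, as it does for separable compact lines of weight $\omega_1$ \cite{KKM}. Our main result, Corollary~\ref{main}, is the following.
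\begin{quote}
\emph{On the class of sick compacta, the relation ``$C(K)$ is isomorphic to $C(L)$ as a Banach space'' is a complete analytic equivalence relation.}
\end{quote}
This means that the relation is analytic, and that every analytic equivalence relation is Borel reducible to it. By the theorem of Ferenczi, Louveau and Rosendal \cite{FLR}, the problem is therefore exactly as hard as the isomorphic classification of all separable Banach spaces. The proof gives the same answer for homeomorphism, and shows that complemented embeddability is a complete analytic quasi-order.

The upper bound is not a formality. An operator between nonseparable spaces need not have any countable description, and it need not respect the separable lattice norms: think of an isomorphism between $\ell_\infty$ and $L_\infty=L_\infty[0,1]$. We show that this example accounts for all the difficulty. In Section~\ref{SecStrict} we see that the topology which $E$ induces on the unit ball of $C(K)$ depends only on $K$. Operators that are continuous for these topologies will be called strict. The main result of Section~\ref{SecAuto} says that, for nonmetrizable sick $K$ and $L$, the spaces $C(K)$ and $C(L)$ are isomorphic if and only if $C(K)\oplus L_\infty$ and $C(L)\oplus L_\infty$ are strictly isomorphic. Analyticity is deduced in Section~\ref{SecCodes}.

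For the lower bound we use the compacta attached to $P$-ideals in \cite[Section 7]{AMRT}. Up to one dimension, their function spaces are the spaces $c_{0,\mathcal I}$ of bounded $\mathcal I$-null sequences, for which we refer to \cite{RRU}. In Section~\ref{SecIdeals} we turn an arbitrary complemented embedding between two such spaces into a combinatorial relation between submeasures. In Section~\ref{SecTrees} we construct submeasures on trees for which this relation detects the branches. Coding an analytic set by a space built on a tree is the method of Argyros and Dodos \cite{AD} and of \cite{FLR}, where the set is recovered from the $\ell_p$ subspaces. That invariant is useless here, since all our spaces contain $\ell_\infty$ and embed into it.

Section~\ref{SecFree} concerns \cite[Problem 8.3]{AMRT}, which asks for a description of the structure spaces of the free Banach lattices $FBL[X]$. One might expect them to forget the geometry of $X$, just as $K(\ell_p)=\beta\N$ for all finite $p$. We do not obtain a description, but we show that this expectation is wrong. The topology of $K(FBL[X])$ determines whether $X$ has nontrivial type, and it distinguishes all the spaces $c_0$ and $\ell_p$, $1\leq p<\infty$. Lattice isomorphisms between the lattices $FBL[\ell_p]$ had been ruled out in \cite{ATV}. We finish with three open questions.

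\section{The strict topology}\label{SecStrict}

Scalars are real, operators are linear and bounded, and measures on compact spaces are finite, regular and Borel. We write $X\cong Y$ for isomorphism of Banach spaces, and $\|f\|_\mu=\int|f|\,d\mu$ for a positive measure $\mu$.

\begin{defn}
A lattice norm $\rho$ on $C(K)$ is \emph{admissible} if the ball $B_{C(K)}=\{f:\|f\|_\infty\leq1\}$ is complete and separable for $\rho$.
\end{defn}

A compact space is sick exactly when such a norm exists. Indeed, if $C(K)=E_u$, then $B_{C(K)}=[-u,u]$ is closed in $E$. Conversely, let $E$ be the completion of $C(K)$ for an admissible norm. By truncation, $B_{C(K)}$ is dense in the order interval $[-1,1]$ of $E$, so the two sets coincide and $C(K)=E_1$.

Given a seminorm $\tau$ on $C(K)$ and a Banach space $Y$, we say that an operator $T:C(K)\To Y$ is \emph{controlled by $\tau$} if $\|Tf_n\|\to0$ for every uniformly bounded sequence with $\tau(f_n)\to0$. We use three classical facts, see \cite[Chapter VII]{Die} and \cite[Chapter 15]{DJT}.
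\begin{enumerate}[(F1)]
\item If $Y$ is separable and $V:\ell_\infty\To Y$ is an operator, then $\|Ve_n\|\to0$. This is a consequence of Phillips' lemma.
\item (Grothendieck) If a bounded set of measures on $K$ is not relatively weakly compact, then it contains measures $\lambda_k$ such that $\inf_k|\lambda_k(g_k)|>0$ for some pairwise disjoint $g_k\in B_{C(K)}$.
\item (Bartle, Dunford and Schwartz) An operator $T:C(K)\To Y$ is weakly compact if and only if it is controlled by $\|\cdot\|_\mu$ for some positive measure $\mu$.
\end{enumerate}

\begin{lem}\label{hump}
Let $\rho$ be admissible and let $T:C(K)\To Y$ be an operator into a separable Banach space. If $\sum_{n\leq N}|f_n|\leq1$ for all $N$ and $\rho(f_n)\to0$, then $\|Tf_n\|\to0$.
\end{lem}

\begin{proof}
By passing to subsequences we may assume that $\sum\rho(f_n)<\infty$. For $a\in B_{\ell_\infty}$ the series $\sum a_nf_n$ is then $\rho$-convergent in $B_{C(K)}$. This defines an operator $V:\ell_\infty\To C(K)$, and (F1) applies to $TV$.
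\end{proof}

\begin{prop}\label{unique}
Any two admissible norms $\rho$ and $\sigma$ on $C(K)$ have the same uniformly bounded null sequences.
\end{prop}

\begin{proof}
Otherwise we may assume that there are $0\leq f_n\leq1$ with $\rho(f_n)\leq2^{-n}$ and $\sigma(f_n)\geq\eps>0$. Let $g_n$ be the $\rho$-limit of $f_n\vee\dots\vee f_N$ as $N\to\infty$. The sequence $(g_n)$ decreases, $f_n\leq g_n\leq 1$, and $\rho(g_n)\to0$. Apply Lemma~\ref{hump} to the inclusion of $C(K)$ into its $\sigma$-completion. It gives $\sigma(g_{n_k}-g_{n_{k+1}})\to0$ for all $n_1<n_2<\cdots$, so $(g_n)$ is $\sigma$-Cauchy. Its $\sigma$-limit $g\in C(K)$ satisfies $0\leq g\leq g_n$ for every $n$, whence $\rho(g)=0$. This contradicts $\sigma(g_n)\geq\eps$.
\end{proof}

We borrow some language from the theory of Saks spaces \cite{Cooper}. Consider Banach spaces $X$ that carry a second, continuous, norm $\rho_X$. An operator $T:X\To Y$ is \emph{strict} if $\rho_Y(Tx_n)\to0$ whenever $(x_n)$ is bounded and $\rho_X(x_n)\to0$. We write $X\simeq Y$ if there is a strict isomorphism with a strict inverse. Closed subspaces and finite sums carry the obvious second norms, $\ell_\infty(X)$ carries $\sum2^{-n}\rho_X(x_n)$, and $L_\infty(\mu)$ carries $\|\cdot\|_\mu$.

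For sick $K$, the second norm on $C(K)$ is any admissible norm. By Proposition~\ref{unique} the choice is irrelevant, and homeomorphisms induce strict isomorphisms. Moreover, $K$ is metrizable if and only if its admissible norms are equivalent to $\|\cdot\|_\infty$. In that case all operators defined on $C(K)$ are strict. The other case is covered by the next lemma, which is implicit in \cite[Section 5]{AMRT}.

\begin{lem}\label{absorb}
If $K$ is sick and nonmetrizable, then $C(K)\cong C(K)\oplus L_\infty$.
\end{lem}

\begin{proof}
Choose $f_n\geq0$ with $\|f_n\|_\infty=1$ and $\rho(f_n)\leq2^{-n}$, and let $U_n=\{f_n>1/2\}$. An isolated point $t$ lies in only finitely many $U_n$, because $t\in U_n$ implies $\rho(1_{\{t\}})\leq2\rho(f_n)$. So there are distinct points $t_k\in U_{n_k}$ with $n_1<n_2<\cdots$. After passing to a subsequence, they have pairwise disjoint neighborhoods. We obtain disjoint functions $0\leq g_k\leq2f_{n_k}$ with $\|g_k\|_\infty=1$. The $\rho$-convergent series $\sum a_kg_k$ define an isometric embedding of $\ell_\infty$ into $C(K)$. Now use that $\ell_\infty$ is injective and isomorphic to $\ell_\infty\oplus L_\infty$.
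\end{proof}

\section{Automatic continuity}\label{SecAuto}

In this section $K$ and $L$ are sick, with admissible norms $\rho$ and $\sigma$. We first show that the discontinuity of an operator is carried by a single measure.

\begin{lem}\label{control}
Every operator $T$ from $C(K)$ into a separable Banach space $Y$ is controlled by $\rho+\|\cdot\|_\mu$ for some positive measure $\mu$.
\end{lem}

\begin{proof}
Assume that $\|T\|\leq1$. Take a norming sequence $(y_j^*)$ in $B_{Y^*}$, and put $\nu_j=T^*y_j^*$ and $\mu=\sum2^{-j}|\nu_j|$. If this measure fails, there are $\eps>0$, $f_n\in B_{C(K)}$ and indices $j_n$ such that
$$\rho(f_n)+\|f_n\|_\mu\to0,\qquad |\nu_{j_n}(f_n)|>\eps.$$
Let $\lambda_n=f_n\nu_{j_n}$. By the Cauchy--Schwarz inequality,
$$\int|f_n|\,d|\lambda_n|=\int f_n^2\,d|\nu_{j_n}|\geq\eps^2.$$
Since $\|f_n\|_\mu\to0$, the densities $d\lambda_n/d\mu$ are not uniformly integrable. Thus $\{\lambda_n\}$ is not relatively weakly compact. By (F2) there are disjoint $g_k\in B_{C(K)}$ and indices $n_k$ with $\inf_k|\lambda_{n_k}(g_k)|>0$. We have $n_k\to\infty$, because $\lambda(g_k)\to0$ for each fixed measure $\lambda$. So the functions $f_{n_k}g_k$ are disjoint and $\rho$-null, while $\|T(f_{n_k}g_k)\|\geq|\lambda_{n_k}(g_k)|$. This contradicts Lemma~\ref{hump}.
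\end{proof}

Next comes a decomposition of Yosida--Hewitt type.

\begin{lem}\label{YH}
For every positive measure $\mu$ on $K$ there are a Borel set $D$ and continuous functions $0\leq h_k\leq1$ such that $\rho(h_k)\to0$, $\|h_k-1_D\|_\mu\to0$, and the formal identity $C(K)\To L_\infty(\nu)$ is strict for $\nu=\mu|_{K\setminus D}$.
\end{lem}

\begin{proof}
Let $H$ be the intersection, over $\eps>0$, of the closures in $L_1(\mu)$ of the convex sets $\{h\in C(K):0\leq h\leq1,\ \rho(h)<\eps\}$. The set $H$ is closed and stable under finite suprema, so by monotone convergence it has a largest element. It is also stable under $h\mapsto2h\wedge1$, so that element is an indicator $1_D$. This provides the functions $h_k$. If $0\leq f_n\leq1$ and $\rho(f_n)\to0$, then every weak cluster point of $(f_n)$ in $L_1(\mu)$ belongs to $H$, and therefore vanishes off $D$. Since $(f_n)$ is relatively weakly compact in $L_1(\mu)$, we get $\|f_n\|_\nu\to0$.
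\end{proof}

With this notation,
\begin{equation}\label{cut}
\|f(1-h_k)\|_\mu\leq\|f\|_\nu+\|f\|_\infty\|h_k-1_D\|_\mu.
\end{equation}

Call an operator $S:C(K)\To C(L)$ \emph{small} if it is weakly compact as an operator into the $\sigma$-completion of $C(L)$. By (F3), this means that there is a measure $\mu$ such that $\sigma(Sf_n)\to0$ for all bounded sequences with $\|f_n\|_\mu\to0$. Small operators form a linear space. If $S$ is small, the first description shows that $ST$ is small for every operator $T$, and the second shows that $QS$ is small for every strict $Q$.

\begin{prop}\label{decomp}
Every operator $T:C(K)\To C(L)$ is the sum of a strict operator and a small one. An operator $R:C(K)\To C(L)$ that is both strict and small factors through $L_\infty$ by means of strict operators.
\end{prop}

\begin{proof}
Take $\mu$ from Lemma~\ref{control}, applied to $T$ as an operator into the $\sigma$-completion, and take $h_k$ and $\nu$ from Lemma~\ref{YH}. For $f\in C(K)$, the bounded sequence $(fh_k)$ is Cauchy for $\rho+\|\cdot\|_\mu$. Hence $(T(fh_k))$ is bounded and $\sigma$-Cauchy. Its $\sigma$-limit $Sf$ lies in $C(L)$, and this defines an operator with $\|S\|\leq\|T\|$.

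Given a bounded sequence $(f_n)$, choose $k_n\to\infty$ such that
$$\sigma(Sf_n-T(f_nh_{k_n}))\to0.$$
If $\|f_n\|_\mu\to0$, then $f_nh_{k_n}$ is null for $\rho+\|\cdot\|_\mu$, so $\sigma(Sf_n)\to0$. If $\rho(f_n)\to0$, then $f_n(1-h_{k_n})$ is null for $\rho+\|\cdot\|_\mu$ by \eqref{cut}, so $\sigma(Tf_n-Sf_n)\to0$. Thus $S$ is small and $T-S$ is strict.

For the second statement, let $\mu$ witness that $R$ is small, and take the corresponding $h_k$ and $\nu$. If $(f_n)$ is bounded and $\|f_n\|_\nu\to0$, then $\rho(f_nh_n)\to0$ and $\|f_n(1-h_n)\|_\mu\to0$. Hence $\sigma(Rf_n)\to0$. Every $g\in L_\infty(\nu)$ is the $\|\cdot\|_\nu$-limit of continuous functions $f_n$ with $\|f_n\|_\infty\leq\|g\|_\infty$. Taking for $Vg$ the $\sigma$-limit of $(Rf_n)$, we obtain a well defined strict operator $V:L_\infty(\nu)\To C(L)$. Its composition with the formal identity $C(K)\To L_\infty(\nu)$ is $R$.

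The formal identity is strict and $B_{C(K)}$ is $\rho$-separable, so $L_1(\nu)$ is separable. We may assume that $\nu\neq0$. If $\lambda$ is Lebesgue measure on $[0,1]$, then $L_\infty(\nu\otimes\lambda)\simeq L_\infty$ by the isomorphism theorem for separable atomless measure algebras. The identity of $L_\infty(\nu)$ factors strictly through this space, by inclusion and conditional expectation.
\end{proof}

Suppose that $T:C(K)\To C(L)$ and $U:C(L)\To C(K)$ satisfy $UT=I$. Choose strict operators $P$ and $Q$ with $T-P$ and $U-Q$ small. Then
\begin{equation}\label{defect}
I-QP=(U-Q)T+Q(T-P)\quad\text{is strict and small.}
\end{equation}

\begin{thm}\label{auto}
Let $K$ and $L$ be sick compacta, with $L$ nonmetrizable.
\begin{enumerate}
\item $C(K)$ is isomorphic to a complemented subspace of $C(L)$ if and only if its identity factors through $C(L)\oplus L_\infty$ by means of strict operators.
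\item If $K$ is also nonmetrizable, then
$$C(K)\cong C(L)\iff C(K)\oplus L_\infty\simeq C(L)\oplus L_\infty.$$
\end{enumerate}
\end{thm}

\begin{proof}
The implications from right to left follow from Lemma~\ref{absorb}. For the others, write $A=C(K)$, $B=C(L)$ and $Z=L_\infty$, and take $T,U,P,Q$ as above. By \eqref{defect} and Proposition~\ref{decomp}, $I_A=QP+VW$ for some strict $W:A\To Z$ and $V:Z\To A$. So the strict operators
$$i:A\To B\oplus Z,\quad ia=(Pa,Wa),\qquad q:B\oplus Z\To A,\quad q(b,z)=Qb+Vz$$
satisfy $qi=I_A$. This proves (1), and shows that $B\oplus Z\simeq A\oplus N$, where $N$ is the range of the projection
$$\pi=I-iq=\begin{pmatrix}I_B-PQ&-PV\\-WQ&I_Z-WV\end{pmatrix}.$$

Suppose now that $U=T^{-1}$. Then $I_B-PQ$ is strict and small as well, so all four entries of $\pi$ factor strictly through $Z$. Therefore $\pi$, and with it the identity of $N$, factors strictly through $Z^4\simeq Z$. Hence $Z\simeq N\oplus N'$ for some $N'$. Splitting $[0,1]$ into a sequence of intervals gives $Z\simeq\ell_\infty(Z)$, and Pe\l czy\'nski's decomposition method yields
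$$Z\simeq\ell_\infty(N)\oplus\ell_\infty(N')\simeq N\oplus\ell_\infty(N)\oplus\ell_\infty(N')\simeq N\oplus Z.$$
These isomorphisms are strict because, on bounded subsets of an $\ell_\infty$-sum, convergence for the second norm is coordinatewise. Finally,
$$B\oplus Z\simeq B\oplus Z\oplus Z\simeq A\oplus N\oplus Z\simeq A\oplus Z.$$
\end{proof}

The summand $L_\infty$ cannot be omitted. We have $\ell_\infty\cong L_\infty$, but the ball of $\ell_\infty$ is compact for its admissible norms, and the ball of $L_\infty$ is not.

\section{Analyticity}\label{SecCodes}

Let $\HH=[0,1]^\N$, and let $\cN$ be the set of lattice seminorms $\rho$ on $C(\HH)$ with $\rho(1)=1$. It is compact and metrizable in the pointwise topology. Each $\rho\in\cN$ gives a separable Banach lattice $E_\rho$, the completion of $C(\HH)/\ker\rho$, and a sick compactum $K_\rho=K_1(E_\rho)$.

All sick compacta arise in this way. Indeed, if $\rho$ is admissible on $C(K)$ and $\rho(1)=1$, a $\rho$-dense sequence in the positive part of $B_{C(K)}$ defines a map $h:K\To\HH$, and $f\mapsto\rho(f\circ h)$ is a code for $K$. We take $\cN$ as the space of sick compacta. Related codings of separable Banach lattices are studied in \cite{Niw}.

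\begin{thm}\label{analytic}
The following relations are analytic subsets of $\cN\times\cN$:
\begin{enumerate}
\item $K_\rho$ is homeomorphic to $K_\sigma$;
\item $C(K_\rho)$ is isomorphic to $C(K_\sigma)$;
\item $C(K_\rho)$ is isomorphic to a complemented subspace of $C(K_\sigma)$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix a countable dense $\mathbb Q$-linear sublattice $D\subseteq C(\HH)$ with $1\in D$. For rational $r>0$, the set $\{f\in D:\|f\|_\infty\leq r\}$ has $\rho$-dense image in $rB_{C(K_\rho)}$. Call a sequence $t=(t_k)$ of maps $D\To D$ a \emph{$(\rho,\sigma)$-name} if
\begin{itemize}
\item $\sigma(t_kf-t_{k+1}f)\leq2^{-k}$ for all $k$ and $f$;
\item there is $M\in\N$ such that $\|t_kf\|_\infty\leq M\|f\|_\infty$ for all $k$ and $f$;
\item $\lim_k\sigma(t_k(f+g)-t_kf-t_kg)=0$ for all $f$ and $g$;
\item for every $j$ there is $i$ such that $\lim_k\sigma(t_kf)\leq1/j$ whenever $\|f\|_\infty\leq1$ and $\rho(f)\leq1/i$.
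\end{itemize}
This is a Borel condition on $(\rho,\sigma,t)\in\cN^2\times D^{\N\times D}$. For a name $t$, the map $f\mapsto\lim_kt_kf$ is additive, bounded, and uniformly $\rho$-to-$\sigma$ continuous on bounded sets. So it induces a unique strict operator $T_t:C(K_\rho)\To C(K_\sigma)$. By the density just mentioned, every strict operator has a name.

If $s$ is a $(\sigma,\rho)$-name, then $T_sT_t=I$ if and only if
$$\lim_k\lim_l\rho(s_lt_kf-f)=0\quad\text{for all }f\in D.$$
Also, $T_t$ is a unital lattice homomorphism if and only if $\sigma(t_k1-1)\to0$ and $\sigma(t_k|f|-|t_kf|)\to0$ for all $f\in D$. These conditions are Borel. Hence the versions of (2) and (3) with strict operators are analytic. So is (1), by Proposition~\ref{unique}.

The set of codes of metrizable compacta is Borel: it consists of those $\rho$ for which there is $n$ with $\rho\big((|f|-n\rho(f))^+\big)=0$ for all $f\in D$. Next, fix an embedding of the disjoint union $\HH\sqcup[0,1]$ into $\HH$, and use it to define
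$$\rho^+(f)=\tfrac12\rho(f|_{\HH})+\tfrac12\int_0^1|f|.$$
The map $\rho\mapsto\rho^+$ is continuous, and $C(K_{\rho^+})\simeq C(K_\rho)\oplus L_\infty$. By Theorem~\ref{auto}, (2) holds if and only if its strict version holds for $(\rho,\sigma)$, or both compacta are nonmetrizable and its strict version holds for $(\rho^+,\sigma^+)$. Likewise, (3) holds if and only if its strict version holds for $(\rho,\sigma)$, or $K_\sigma$ is nonmetrizable and its strict version holds for $(\rho,\sigma^+)$.
\end{proof}

In particular, by Mostowski's absoluteness theorem, forcing cannot change the truth value of $C(K_\rho)\cong C(K_\sigma)$ for given codes $\rho$ and $\sigma$.

\section{Complemented embeddings and P-ideals}\label{SecIdeals}

Let $\Gamma$ be a countable set and let $\mathcal C$ be a family of finitely supported nonnegative functions on $\Gamma$. For $x\in\R^\Gamma$ and $A\subseteq\Gamma$, put
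$$\|x\|=\sup_{c\in\mathcal C}\sum_\gamma c(\gamma)|x(\gamma)|\in[0,\infty],\qquad\psi(A)=\|1_A\|.$$
We call $\psi$ a \emph{gauge} if $0<\psi(\{\gamma\})<\infty$ for all $\gamma$ and $\psi(\Gamma)=\infty$. A gauge is countably subadditive, and $\psi(A)$ is the supremum of its values on the finite subsets of $A$. The family
$$\Exh(\psi)=\Big\{A\subseteq\Gamma:\inf_{F\text{ finite}}\psi(A\setminus F)=0\Big\}$$
is a non-pathological analytic $P$-ideal. Let $K_\psi$ be the Stone space of the algebra that it generates. Then $C(K_\psi)$ is the space of bounded functions $x$ on $\Gamma$ that have a limit $x(\infty)$ along the dual filter.

It is proved in \cite[Section 7]{AMRT} that $K_\psi$ is sick. We need an explicit admissible norm, so we recall the argument. The formula
$$\rho_\psi(x)=\inf_{r\geq0}\big(r+\|(|x|-r)^+\|\big)$$
defines a lattice norm on $\ell_\infty(\Gamma)$ with $\rho_\psi(1_A)=\min\{1,\psi(A)\}$, and
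$$\eps\min\{1,\psi(\{|x|>\eps\})\}\leq\rho_\psi(x)\leq\eps+\|x\|_\infty\,\psi(\{|x|>\eps\}).$$
A bounded $\rho_\psi$-Cauchy sequence converges pointwise. Since $\psi$ is determined by finite sets, these inequalities show that it converges for $\rho_\psi$. We have $|x(\infty)|\leq\rho_\psi(x)$ on $C(K_\psi)$, because the sets in the dual filter have infinite gauge.

Let $c(\Gamma)$ be the space of convergent sequences. If $x^k\in B_{c(\Gamma)}$ and $\rho_\psi(x^k-x)\to0$, then $a=\lim_k x^k(\infty)$ exists. For large $k$, the set $\{|x-a|>3\eps\}$ is contained in $\{|x-x^k|>\eps\}$ up to a finite set, so it belongs to $\Exh(\psi)$. Thus $x\in C(K_\psi)$. Conversely, each $x\in B_{C(K_\psi)}$ is a $\rho_\psi$-limit of the functions $x1_F+x(\infty)1_{\Gamma\setminus F}$ with $F$ finite. Therefore $B_{C(K_\psi)}$ is the $\rho_\psi$-completion of $B_{c(\Gamma)}$, and $\rho_\psi$ is admissible.

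\begin{prop}\label{shadow}
Let $\varphi$ and $\psi$ be gauges on $\Lambda$ and $\Gamma$. Suppose that $C(K_\varphi)$ is isomorphic to a complemented subspace of $C(K_\psi)$. Then there are a set $\Delta\in\Exh(\varphi)$, a number $d$, a nondecreasing function $\omega:[0,\infty]\To[0,\infty]$ with $\lim_{r\to0}\omega(r)=0$, and probabilities $\nu_v$ on finite sets $G_v\subseteq\Gamma$, for $v\in\Lambda\setminus\Delta$, with the following properties. Here $A\subseteq\Lambda\setminus\Delta$ is any finite set and $G_A=\bigcup_{v\in A}G_v$.
\begin{enumerate}[(a)]
\item $\psi(G_A)\leq\omega(\varphi(A))$.
\item If $H\subseteq\Gamma$ and $\nu_v(H)\geq1/4$ for all $v\in A$, then $\varphi(A)\leq\omega(\psi(H))$.
\item Each point of $\Gamma$ belongs to $G_v$ for at most $d$ indices $v$.
\end{enumerate}
\end{prop}

\begin{proof}
For finitely many functions $z_v$, the average of $|\sum\pm z_v|$ over all signs dominates each $|z_v|$. So any lattice norm $\rho$ satisfies
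\begin{equation}\label{signs}
\rho\big(\max_v|z_v|\big)\leq\max_\pm\rho\Big(\sum_v\pm z_v\Big).
\end{equation}

By \eqref{defect} there are strict operators $P:C(K_\varphi)\To C(K_\psi)$ and $Q:C(K_\psi)\To C(K_\varphi)$ such that $R=I-QP$ is small, as witnessed by a measure $\mu$. Let $e_v=1_{\{v\}}$ and $\Delta_1=\{v:|Re_v(v)|\geq1/2\}$. For finite $A\subseteq\Delta_1$, \eqref{signs} gives
$$\tfrac12\min\{1,\varphi(A)\}\leq\max_\pm\rho_\varphi\Big(R\sum_{v\in A}\pm e_v\Big).$$
The number $\|\sum_{v\in A}\pm e_v\|_\mu=\sum_{v\in A}\mu(\{v\})$ is uniformly small when $A$ avoids a large finite set. It follows that $\Delta_1\in\Exh(\varphi)$.

Let $C=\max\{1,\|P\|,\|Q\|\}$ and $\delta=1/(4C)$. At every point $t\in K_\psi$ we have $\sum_v|Pe_v(t)|\leq C$. In particular, $\Delta_2=\{v:|Pe_v(\infty)|\geq\delta\}$ is finite. Put $\Delta=\Delta_1\cup\Delta_2$ and fix $v\notin\Delta$. On $c(\Gamma)$ we can write
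$$Qy(v)=\sum_{\gamma\in\Gamma\cup\{\infty\}}q_{v\gamma}\,y(\gamma),\qquad\sum_\gamma|q_{v\gamma}|\leq C.$$
Both sides are $\rho_\psi$-continuous on bounded sets, so the formula holds for all $y\in C(K_\psi)$. Therefore
$$\tfrac12<|QPe_v(v)|\leq C\delta+C\sum\{|q_{v\gamma}|:\gamma\in\Gamma,\ |Pe_v(\gamma)|\geq\delta\}.$$
Choose a finite set $G_v\subseteq\{\gamma\in\Gamma:|Pe_v(\gamma)|\geq\delta\}$ with $\sum_{\gamma\in G_v}|q_{v\gamma}|\geq\delta$. Let $\nu_v$ be the probability on $G_v$ proportional to $|q_{v\gamma}|$. Then (c) holds with $d=C/\delta$.

Since $\delta1_{G_A}\leq\max_{v\in A}|Pe_v|$, we get from \eqref{signs} that
$$\delta\min\{1,\psi(G_A)\}\leq\sup\{\rho_\psi(Px):\|x\|_\infty\leq1,\ \rho_\varphi(x)\leq\varphi(A)\}.$$
If $A$ and $H$ are as in (b), let $y_v=\sum_{\gamma\in G_v\cap H}\operatorname{sign}(q_{v\gamma})e_\gamma$. Then $Qy_v(v)\geq\delta/4$ and $|\sum_{v\in A}\pm y_v|\leq d1_H$. By \eqref{signs} again,
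$$\tfrac\delta4\min\{1,\varphi(A)\}\leq\sup\{\rho_\varphi(Qy):\|y\|_\infty\leq d,\ \rho_\psi(y)\leq d\psi(H)\}.$$
As $P$ and $Q$ are strict, these two suprema tend to zero with $\varphi(A)$ and $\psi(H)$ respectively. This gives a function $\omega$ for (a) and (b).
\end{proof}

\section{Compacta associated to trees}\label{SecTrees}

A \emph{node} is a pair $t=(a,s)$ of finite sequences of equal length, where $a$ has entries in $\{0,1\}$ and $s$ has entries in $\N_0=\N\cup\{0\}$. Nodes are ordered by extension, written $t'\subseteq t$. A \emph{tree} is a nonempty set of nodes closed under initial segments. Its projection is
$$\pr(\sT)=\{\alpha\in2^\N:\exists\zeta\in\N_0^\N\ \forall n\ (\alpha|n,\zeta|n)\in\sT\}.$$

Fix a bijection $\kappa$ from the finite binary sequences onto $\N$. The \emph{label} of the node $(a,s)$ is $\kappa(a)$. Define
$$p_1=2,\qquad N_k=2^{kp_k},\qquad p_{k+1}=N_k.$$
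Take pairwise disjoint sets $\Gamma_t$, where $\Gamma_t$ has $N_k$ points if $t$ has label $k$. For such $t$, and for a function $x$ on $\Gamma=\bigcup_t\Gamma_t$, let
$$\|x\|_t=\Big(\frac1{N_k}\sum_{\gamma\in\Gamma_t}|x(\gamma)|^{p_k}\Big)^{1/p_k},\qquad\|x\|=\sup_t\sum_{t'\subseteq t}\|x\|_{t'}.$$
By duality, $\|\cdot\|$ has the form considered in Section~\ref{SecIdeals}. The associated gauge is
$$\psi(A)=\sup_t\sum_{t'\subseteq t}\psi_{t'}(A),\qquad\text{where}\quad\psi_t(A)=\Big(\frac{|A\cap\Gamma_t|}{N_k}\Big)^{1/p_k}.$$
Very concave submeasures on rapidly growing blocks were used by Louveau and Veli\v ckovi\'c \cite{LV} to produce incomparable ideals.

For a set of nodes $\sT$, write $\Gamma_\sT=\bigcup_{t\in\sT}\Gamma_t$. If $\sT$ is a tree with an infinite branch, the restriction of $\psi$ to $\Gamma_\sT$ is a gauge. We denote the corresponding sick compactum by $K_\sT$. We say that $\sS$ \emph{embeds} into $\sT$ if there is an order isomorphism of $\sS$ onto a subtree of $\sT$ that preserves labels.

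\begin{lem}\label{embed}
Let $\sS$ and $\sT$ be trees with infinite branches. If $\sS$ embeds into $\sT$, then $K_\sS$ is homeomorphic to a retract of $K_\sT$. If each tree embeds into the other, then $K_\sS$ and $K_\sT$ are homeomorphic.
\end{lem}

\begin{proof}
An embedding induces an injection $\Gamma_\sS\To\Gamma_\sT$ that preserves $\psi$. View it as an inclusion. Extension by the constant value $x(\infty)$, followed by restriction, factors the identity of $C(K_\sS)$ through $C(K_\sT)$ by unital lattice homomorphisms. This gives the retraction.

Given injections in both directions, the Cantor--Bernstein argument provides a bijection $\Gamma_\sS\To\Gamma_\sT$ that agrees with the first injection on some set, and with the inverse of the second on its complement. It carries one ideal onto the other, so it induces a homeomorphism.
\end{proof}

For $\alpha\in2^\N$, let $\sB_\alpha$ be the tree $\{(\alpha|n,0^n):n\geq0\}$, which consists of a single branch.

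\begin{thm}\label{branches}
Let $\sT$ be a tree with an infinite branch. Then $C(K_{\sB_\alpha})$ is isomorphic to a complemented subspace of $C(K_\sT)$ if and only if $\alpha\in\pr(\sT)$.
\end{thm}

\begin{proof}
If $\alpha\in\pr(\sT)$, apply Lemma~\ref{embed}. Suppose, towards a contradiction, that a complemented embedding exists and $\alpha\notin\pr(\sT)$. Then the tree
$$\sW=\{(a,s)\in\sT:a\subseteq\alpha\}$$
is well founded.

Let $\varphi$ be the gauge on $\Lambda=\Gamma_{\sB_\alpha}$. The set $\Lambda$ is the union of blocks $\Lambda_n$ with distinct labels $k_n=\kappa(\alpha|n)$, and $\varphi(A)=\sum_n\varphi(A\cap\Lambda_n)$. Hence $\Exh(\varphi)=\{A:\varphi(A)<\infty\}$. A point of $\Lambda_n$ has gauge $2^{-k_n}$, and this tends to zero. Take $\Delta$, $d$, $\omega$, $G_v$ and $\nu_v$ from Proposition~\ref{shadow}.\\

\noindent\emph{Claim 1.} The set $\Delta'=\{v\in\Lambda\setminus\Delta:\nu_v(\Gamma_\sW)\geq1/4\}$ satisfies $\varphi(\Delta')<\infty$.\\

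\noindent\emph{Proof of the claim:} For $t\in\sW$, let $\sW_t$ be the set of nodes of $\sW$ that extend $t$. Put $\chi_t(B)=\psi(G_B\cap\Gamma_{\sW_t})$ for $B\subseteq\Lambda\setminus\Delta$. We prove the following by well founded induction on $t$:
\begin{quote}
If $A\subseteq\Lambda\setminus\Delta$, $\varphi(A)=\infty$ and $\eps>0$, then there is $B\subseteq A$ with $\varphi(B)=\infty$ and $\chi_t(B)\leq2\eps$.
\end{quote}
Assume this for all immediate successors $t'$ of $t$ in $\sW$. By (c), after removing finitely many points from $A$ we have $G_A\cap\Gamma_t=\emptyset$. Choose $r>0$ with $\omega(2r)\leq\eps$. We pick finite sets $B_1,B_2,\ldots\subseteq A$, no two of which meet the same block, such that $r\leq\varphi(B_i)\leq2r$ and
$$\chi_{t'}(B_i)\leq2^{-i}\eps\quad\text{whenever}\quad\chi_{t'}(B_1\cup\dots\cup B_{i-1})>0.$$
To find $B_i$, note that only finitely many successors $t'$ are involved. Apply the inductive hypothesis to each of them in turn, discard finitely many blocks, and then collect points one at a time until the gauge reaches $r$.

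The set $B=\bigcup_iB_i$ has infinite gauge. For any successor $t'$, the first nonzero term of $\sum_i\chi_{t'}(B_i)$ is at most $\eps$ by (a), and the later terms add up to at most $\eps$. Since $G_B$ misses $\Gamma_t$, we get $\chi_t(B)=\sup_{t'}\chi_{t'}(B)\leq2\eps$, where an empty supremum is zero. This completes the induction.

If $\varphi(\Delta')=\infty$, the statement for the root gives $B\subseteq\Delta'$ with $\varphi(B)=\infty$ such that $H=G_B\cap\Gamma_\sW$ satisfies $\omega(\psi(H))\leq1$. By (b), all finite subsets of $B$ have gauge at most $1$. This contradiction proves Claim 1.\\

It remains to show that a large block $\Lambda_n$ cannot be carried by nodes with other labels. Choose $\theta=2^{-j}$, with $j\in\N$, and then $\eta>0$, so that
$$\omega(\theta)\leq1,\qquad\omega(4\omega(\theta))\leq1/10,\qquad\omega(\eta)<\theta^3.$$
Write $k=k_n$, $p=p_k$, $N=N_k$, $M=2^{jp}$ and $F=\Lambda_n\setminus(\Delta\cup\Delta')$. Observe that $|A|/N\leq\varphi(A)$ for $A\subseteq\Lambda_n$, and that $N_{k-1}=p$. So we can fix $n$ so large that
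$$|F|\geq N/2,\qquad k\geq3j,\qquad M\geq dN_{k-1},\qquad\eta M>1.$$
The numbers $N/M$ and $N/M^3$ are integers. Subsets of $\Lambda_n$ of these sizes have gauge $\theta$ and $\theta^3$ respectively. By (b),
\begin{equation}\label{few}
\psi(H)\leq4\omega(\theta)\ \Longrightarrow\ |\{v\in F:\nu_v(H)\geq1/4\}|\leq N/10.
\end{equation}

To each $t\in\sT$ we assign a set $V_t\subseteq F$ with at most $M$ elements.
\begin{itemize}
\item If the label of $t$ is less than $k$, then $V_t=\{v\in F:G_v\cap\Gamma_t\neq\emptyset\}$. The bound on its size follows from (c).
\item If the label is $k$, then $V_t=\emptyset$. All these nodes belong to $\sW$.
\item If the label is greater than $k$, then $V_t$ consists of $M$ points $v\in F$ with the largest values of $\psi_t(G_v)$, ties being broken arbitrarily.
\end{itemize}
Let $H_1$ be the union of the sets $G_v\cap\Gamma_t$ such that $t$ has label greater than $k$ and $v\in F\setminus V_t$. For $v\in F$, let $G_v'=\bigcup\{G_v\cap\Gamma_t:v\in V_t\}$. Put $\tau=\eta M^3/N$ and
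$$S_v=\bigcup\Big\{G_v'\cap\Gamma_t:\sum_{t'\subseteq t}\psi_{t'}(G'_v)\leq\tau\Big\},\qquad H_2=\bigcup_{v\in F}(G'_v\setminus S_v).$$
Then
\begin{equation}\label{cover}
G_v\subseteq\Gamma_\sW\cup H_1\cup S_v\cup H_2\qquad\text{for all }v\in F.
\end{equation}

\noindent\emph{Claim 2.} $\psi(H_1)\leq4\omega(\theta)$.\\

\noindent\emph{Proof of the claim:} Let $A$ be the random set obtained from $N/M$ independent uniform choices in $F$. Fix a node $t$ with label $l>k$, and let $b=\min_{v\in V_t}\psi_t(G_v)$. The set $H_1\cap\Gamma_t$ is a union of at most $N$ sets on which $\psi_t\leq b$. Since $p_l\geq N$,
$$\psi_t(H_1)\leq N^{1/p_l}b\leq2b.$$
The probability that $A$ misses $V_t$ is at most $(1-M/N)^{N/M}\leq1/2$, so $\E\,\psi_t(G_A)\geq b/2$. Thus $\psi_t(H_1)\leq4\,\E\,\psi_t(G_A)$. This inequality is trivial at all other nodes. Summing over the initial segments of a node and using (a), we get $\psi(H_1)\leq4\,\E\,\psi(G_A)\leq4\omega(\theta)$.\\

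\noindent\emph{Claim 3.} Fewer than $N/M^3$ points $v\in F$ satisfy $\nu_v(S_v)\geq1/4$.\\

\noindent\emph{Proof of the claim:} By construction, $\psi(S_v)\leq\tau$. If $A$ consisted of $N/M^3$ such points, then $H=\bigcup_{v\in A}S_v$ would satisfy $\psi(H)\leq\eta$. Property (b) would give $\theta^3\leq\omega(\eta)$, against the choice of $\eta$.\\

\noindent\emph{Claim 4.} $\psi(H_2)\leq\omega(\theta)$.\\

\noindent\emph{Proof of the claim:} Fix a node $t$. Let $A$ be the set of those $v\in F$ for which $G_v'\setminus S_v$ meets $\Gamma_{t'}$ for some $t'\subseteq t$. Each $v\in A$ satisfies $\sum_{t'\subseteq t}\psi_{t'}(G_v')>\tau$. Suppose that $A$ has a subset $A'$ with $N/M$ points. Each $\Gamma_{t'}$ meets $G_v'$ for at most $M$ indices $v$, so
$$\eta M^2=\frac NM\tau\leq\sum_{t'\subseteq t}\sum_{v\in A'}\psi_{t'}(G_v')\leq M\psi(G_{A'})\leq M\omega(\theta)\leq M.$$
This contradicts $\eta M>1$. Hence $|A|<N/M$, and
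$$\sum_{t'\subseteq t}\psi_{t'}(H_2)\leq\psi(G_A)\leq\omega(\theta),$$
which proves Claim 4.\\

By \eqref{few} and Claims 2--4, the number of points $v\in F$ for which one of the sets $H_1$, $S_v$, $H_2$ has $\nu_v$-measure at least $1/4$ is at most $N/10+N/8+N/10<|F|$. Take any other $v\in F$. Since $v\notin\Delta'$, all four sets on the right of \eqref{cover} have $\nu_v$-measure less than $1/4$. This contradicts $\nu_v(G_v)=1$.
\end{proof}

We now use the normal form of Louveau and Rosendal \cite{LR}, which is also stated in \cite{FLR}. For every analytic quasi-order $\preceq$ on $2^\N$ there is a tree $\mathsf U$ on $2\times2\times\N_0$ such that
\begin{enumerate}[(U1)]
\item $x\preceq y$ if and only if there is $\zeta\in\N_0^\N$ with $(x|n,y|n,\zeta|n)\in\mathsf U$ for all $n$;
\item $(a,a,s)\in\mathsf U$ for every node $(a,s)$;
\item if $(a,b,s)\in\mathsf U$ and $(b,c,s')\in\mathsf U$, then $(a,c,s+s')\in\mathsf U$, where the sum is coordinatewise.
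\end{enumerate}

\begin{thm}\label{reduction}
For every analytic quasi-order $\preceq$ on $2^\N$ there is a Borel map $x\mapsto\rho_x\in\cN$ with the following properties. Each $K_x=K_{\rho_x}$ is the Stone space of the algebra generated by a non-pathological analytic $P$-ideal, and these conditions are equivalent:
\begin{enumerate}
\item $x\preceq y$;
\item $K_x$ is homeomorphic to a retract of $K_y$;
\item $C(K_x)$ is isomorphic to a complemented subspace of $C(K_y)$.
\end{enumerate}
Moreover,
$$x\preceq y\preceq x\iff K_x\text{ is homeomorphic to }K_y\iff C(K_x)\cong C(K_y).$$
\end{thm}

\begin{proof}
As in \cite{FLR}, let $\sT_x$ consist of the nodes $(a,s)$ such that $(a,x|n,s)\in\mathsf U$, where $n$ is the length of $a$. By (U2), $\sT_x$ contains $\sB_x$. By (U1), $\pr(\sT_y)=\{x:x\preceq y\}$.

Embed the one-point compactification of $\Gamma$ into $\HH$, and set
$$\rho_x(f)=\inf_{r\in\mathbb Q,\ r\geq0}\big(r+\|(|f|-r)^+1_{\Gamma_{\sT_x}}\|\big).$$
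Each term is lower semicontinuous in $x$, so $x\mapsto\rho_x$ is Borel. By the discussion before Proposition~\ref{shadow}, $\rho_x$ is a code for $K_{\sT_x}$.

If $\zeta$ witnesses $x\preceq y$, then (U3) shows that $(a,s)\mapsto(a,s+\zeta|n)$ embeds $\sT_x$ into $\sT_y$. So (1) implies (2) by Lemma~\ref{embed}, and clearly (2) implies (3). If (3) holds, then $C(K_{\sB_x})$ is isomorphic to a complemented subspace of $C(K_y)$. Theorem~\ref{branches} gives $x\in\pr(\sT_y)$, which is (1). The last assertion follows from this and the second part of Lemma~\ref{embed}.
\end{proof}

Together with Theorem~\ref{analytic}, this gives our main result.

\begin{cor}\label{main}
On the space $\cN$ of sick compacta, isomorphism of the Banach spaces $C(K)$ and homeomorphism are complete analytic equivalence relations. Complemented embeddability of the spaces $C(K)$ is a complete analytic quasi-order.
\end{cor}

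For instance, one can assign to each separable Banach space $X$, in a Borel way, a sick compactum whose function space is a complete isomorphism invariant for $X$. By \cite{FLR}, there is such an assignment in the opposite direction as well. By \cite{KL}, neither equivalence relation in the corollary is Borel reducible to the orbit relation of a Polish group action.

\section{Free Banach lattices}\label{SecFree}

Let $X$ be a separable infinite-dimensional Banach space. We recall from \cite{ART} that $FBL[X]$ is the closed sublattice generated by the evaluations $\delta_x$, $x\in X$, among the positively homogeneous functions on $X^*$, for the norm
$$\rho(f)=\sup\Big\{\sum_{i=1}^n|f(z_i)|:\ z_i\in X^*,\ \sup_{x\in B_X}\sum_{i=1}^n|z_i(x)|\leq1\Big\}.$$
It is also shown there that the lattice homomorphisms $FBL[X]\To\R$ are the evaluations at points of $X^*$.

Take a dense sequence $(x_n)$ in the unit sphere and let $u=\sum2^{-n}|\delta_{x_n}|$. This vector generates a dense ideal, which we identify with $C(K_X)$, where $K_X=K(FBL[X])$. As a function, $u$ is a norm on $X^*$ for which bounded sets are totally bounded. The set $S_X=\{z\in X^*:u(z)=1\}$ is identified with the set of points of $K_X$ at which evaluation is $\rho$-continuous.

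For a finite nonempty set $A\subseteq X^*$, define
$$w(A)=\min_a\sup_{x\in B_X}\sum_{z\in A}a_z|z(x)|=\min_a\max_\pm\Big\|\sum_{z\in A}\pm a_zz\Big\|,$$
where $a$ runs over the probability vectors on $A$. Note that $w(\{z\})=\|z\|$, and that listing a vector several times would not change $w$.

\begin{lem}\label{moment}
We have $w(A)\geq1$ for $A\subseteq S_X$. A homeomorphism $\Phi:K_X\To K_Y$ maps $S_X$ onto $S_Y$, and $w$ is bounded on a family of finite subsets of $S_X$ if and only if it is bounded on the family of their images.
\end{lem}

\begin{proof}
For finite nonempty $A\subseteq K_X$, let
$$\capa(A)=\inf\{\rho(f):f\in C(K_X),\ 0\leq f\leq1,\ f|_A=1\}\leq1.$$
For singletons this is the function $N$ of \cite[Section 5]{AMRT}. By truncation, $\capa(\{t\})>0$ if and only if evaluation at $t$ is $\rho$-continuous, that is, $t\in S_X$. By Proposition~\ref{unique}, $\capa(A_n)\to0$ if and only if $\capa(\Phi A_n)\to0$. So it is enough to prove that $\capa(A)=1/w(A)$ for $A\subseteq S_X$.

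The formula for $\rho$ gives $\capa(A)\geq1/w(A)$. For the converse, the convex set $\{f|_A:f\in C(K_X),\ \rho(f)<\capa(A)\}$ misses $[1,\infty)^A$. By separation there is a probability vector $a$ with $\sum a_zf(z)\leq\rho(f)/\capa(A)$ for all $f\in C(K_X)$. By density this holds for all $f\in FBL[X]$. Taking $f=|\delta_x|$ with $x\in B_X$ gives $w(A)\leq1/\capa(A)$.
\end{proof}

We shall estimate $w$ by random sampling, in the manner of Maurey's empirical method. Let $\xi_1,\dots,\xi_n$ be independent random vectors in $Y^*$ taking finitely many values, with $\E|\xi_i(y)|\leq b$ for all $y\in B_Y$. Let $\eps_i$ be random signs, independent of each other and of the $\xi_i$. Symmetrization and the contraction principle \cite[Lemma 6.3 and Theorem 4.12]{LT} give
\begin{equation}\label{sample}
\E\,w(\{\xi_1,\dots,\xi_n\})\leq\frac1n\E\sup_{y\in B_Y}\sum_i|\xi_i(y)|\leq b+\frac4n\E\Big\|\sum_i\eps_i\xi_i\Big\|.
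\end{equation}
Primes denote conjugate exponents. For the facts on type, cotype and finite representability used below, see \cite{DJT}.

\begin{thm}\label{free}
Let $X$ and $Y$ be separable infinite-dimensional Banach spaces such that $K(FBL[X])$ and $K(FBL[Y])$ are homeomorphic.
\begin{enumerate}
\item Let $1<p<\infty$. If $\ell_{p'}$ is finitely representable in $X^*$, and $Y^*$ has type $s>1$ and cotype $t<\infty$, then $\max\{p/2,2/p\}\leq s'/t'$.
\item $X$ has nontrivial type if and only if $Y$ has.
\item If $X$ and $Y$ are among the spaces $c_0$ and $\ell_p$, $1\leq p<\infty$, then $X=Y$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix a homeomorphism $\Phi$ and a point $z_0\in S_X$. We use a parameter $R\geq1$ that tends to infinity. The constants implicit in $\lesssim$ and $\approx$ depend neither on $R$ nor on the sizes of the sets considered.

(1) By Dvoretzky's theorem, $\ell_{p'}(\ell_2)$ is finitely representable in $X^*$. For every $m$ there are therefore $z_{ij}\in X^*$, $i,j\leq m$, with
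$$\|a\|_{\ell_{p'}(\ell_2)}\leq\Big\|\sum a_{ij}z_{ij}\Big\|\leq2\|a\|_{\ell_{p'}(\ell_2)},$$
where the $\ell_2$ norm is taken within each row. We can also require $u(z_{ij})\leq1/(2R)$. To see this, start with many such arrays, placed in disjoint groups of rows of a larger one. By total boundedness, two of them are entrywise close for $u$. Take $2^{-1/p'}$ times their difference.

Let $x_{ij}=(z_0+Rz_{ij})/u(z_0+Rz_{ij})\in S_X$. Translation by $z_0$ changes $w$ by at most $\|z_0\|$, and the normalization changes it by a factor of at most $2$. So, for a set $A$ of $n$ entries $x_{ij}$,
\begin{equation}\label{array}
w(A)\approx\begin{cases}1+Rn^{-1/2}&\text{if they lie in one row,}\\1+Rn^{-1/p}&\text{if they lie in distinct rows.}\end{cases}
\end{equation}
By Lemma~\ref{moment}, the norms $\|\Phi x_{ij}\|$ lie between $1$ and a bound that depends on $R$ but not on $m$. Start with a very large $m$ and apply the pigeonhole principle, first inside each row and then to the rows. We obtain an array satisfying \eqref{array}, with at least $R^{\max\{2,p\}}$ rows and columns, such that all $\|\Phi x_{ij}\|$ lie in an interval $[\lambda,2\lambda]$ with $\lambda=\lambda(R)\geq1$.

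Let $A$ consist of $\lceil R^e\rceil$ entries, where either $e=2$ and they lie in one row, or $e=p$ and they lie in one column. Then $w(A)\lesssim1$, so $w(\Phi A)\lesssim1$. Cotype gives $w(\Phi A)\gtrsim\lambda|A|^{-1/t'}$, whence $\lambda^{t'}\lesssim R^e$.

Next, sample $n=\lceil\lambda^{s'}\rceil$ points from $\Phi A$ according to a probability vector at which $w(\Phi A)$ is attained. Type gives $\E\|\sum\eps_i\xi_i\|\lesssim\lambda n^{1/s}\leq n$. By \eqref{sample} there is $B\subseteq A$ with $|B|\leq n$ and $w(\Phi B)\lesssim1$. Then $w(B)\lesssim1$, and \eqref{array} forces $R^e\lesssim n$. We have shown that
\begin{equation}\label{scales}
\lambda^{t'}\lesssim R^e\lesssim\lambda^{s'}\qquad\text{for }e=2\text{ and }e=p.
\end{equation}
Letting $R\to\infty$ gives (1).

(2) If $Y$ has nontrivial type, then $Y^*$ has nontrivial type and finite cotype. If $X$ has trivial type, then $\ell_1$ is finitely representable in $X^*$, and hence so is $\ell_{p'}$ for every $p>2$. By (1) these two situations are incompatible. The statement follows by symmetry.

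(3) Suppose first that $X=\ell_p$ and $Y=\ell_r$ with $1<r<p<\infty$. Applying (1) in both directions gives $\max\{p/2,2/p\}=\max\{r/2,2/r\}$. So $r<2<p$, and $Y^*=\ell_t$ with $t>2$.

Take the array above and $n=\lceil R^2\rceil$. For $i\leq n$, let $A_i$ be the image under $\Phi$ of $n$ entries of the $i$-th row, so that $w(A_i)\lesssim1$. From an optimal probability vector on $A_i$, delete the weights smaller than $1/(2n)$ and renormalize. We obtain a probability vector $a$ with $\max_\pm\|\sum\pm a_yy\|\lesssim1$, whose nonzero weights are at least $1/(2n)$. Let the $\xi_i$ be independent, with these laws. Coordinatewise, $\E|\xi_i|^2\leq2n\sum_y|a_yy|^2$. Hence $\|\E|\xi_i|^2\|_{t/2}\lesssim n$ by Khintchine's inequality. Rosenthal's inequality, applied in each coordinate, now gives
$$\E\Big\|\sum_i\eps_i\xi_i\Big\|_t^t\lesssim\sum_i\E\|\xi_i\|_t^t+\Big\|\sum_i\E|\xi_i|^2\Big\|_{t/2}^{t/2}\lesssim n\lambda^t+n^t\lesssim n^t,$$
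where the last step uses $\lambda^{t'}\lesssim n$ from \eqref{scales}. By \eqref{sample} there is a set $B$ of $n$ entries from distinct rows with $w(\Phi B)\lesssim1$. But $w(B)\approx R^{1-2/p}\to\infty$ by \eqref{array}, contradicting Lemma~\ref{moment}.

In view of (2), only the case $X=\ell_1$, $Y=c_0$ remains. The unit vectors of $\ell_\infty$ satisfy $u(e_i)\to0$. For all $i$ so large that $u(e_i)\leq1/(2R)$, let $x_i\in S_X$ be the normalization of $z_0+Re_i$. Then $\|x_i\|\approx R$, and any $\lceil R\rceil$ of these vectors form a set with $w\lesssim1$. By Lemma~\ref{moment}, for each $R$ the sequence $(\Phi x_i)$ is bounded in $\ell_1$, and $\lambda=\inf_i\|\Phi x_i\|$ tends to infinity with $R$.

By a gliding hump argument, some subsequence of $(\Phi x_i)$ is an arbitrarily small perturbation of a sequence $(y+d_i)$, where $y$ and the $d_i$ have pairwise disjoint supports. All convex combinations of such a subsequence have norm at least $\lambda/2$. So $w\geq\lambda/2$ on its finite subsets, and this contradicts Lemma~\ref{moment} once more.
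\end{proof}

\section{Open questions}

The compacta of Theorem~\ref{reduction} are totally disconnected. In the metrizable case, Miljutin's theorem shows that totally disconnected spaces already give all isomorphism types.

\begin{prob}
Given a sick compactum $K$, is there a totally disconnected sick compactum $L$ with $C(K)\cong C(L)$?
\end{prob}

Theorem~\ref{free} concerns only homeomorphisms. By Theorem~\ref{auto}, its linear version is a question about strict operators.

\begin{prob}
Are the Banach spaces $C(K(FBL[\ell_p]))$, $1\leq p<\infty$, pairwise nonisomorphic?
\end{prob}

If $K(FBL[X])$ is homeomorphic to $K(FBL[\ell_2])$, then Theorem~\ref{free} and the Maurey--Pisier theorem show that $X^*$ has type $2-\eps$ and cotype $2+\eps$ for all $0<\eps<1$.

\begin{prob}
Must such a space $X$ be isomorphic to $\ell_2$?
\end{prob}

\end{document}
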